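\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem*{theoremone}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\abar}{\bar{a}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\ex}{\textnormal{ex}}

\title{A short proof of the enumeration theorem for hereditary properties in finite relational languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calH$ be a class of finite structures in a finite relational language of maximum arity $r\geq 2$, closed under isomorphism and substructure. Terry proved that the asymptotic density of $\calH$ determines the number of its members with domain $[n]$, up to a factor $2^{o(n^r)}$. Her proof uses hypergraph containers and a removal lemma for relational structures. We prove the same theorem in about a page, using basic properties of Shannon entropy and the compactness of a finite-dimensional simplex. The argument adapts a conditioning method of Kozma, Meyerovitch, Peled and Samotij. It requires no container, regularity, removal or supersaturation theorem, and it shows at the same time that the asymptotic density exists.
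\end{abstract}

%************************************************************************
\section{Introduction}
%************************************************************************

One way to produce many members of a hereditary property is to give each $r$-set of points a list of options, in such a way that every combination of options stays in the property. Enumeration theorems say that the best construction of this kind already accounts for the leading term in the exponent. The purpose of this paper is to give an elementary proof of this fact for arbitrary finite relational languages.

\subsection{Background}

For graphs, results of this form are due to Erd\H{o}s, Frankl and R\"odl \cite{EFR} in the case of a forbidden subgraph, and to Alekseev \cite{Alekseev} and Bollob\'as and Thomason \cite{BoTh} for all hereditary properties. Hatami, Janson and Szegedy \cite{HJS} later recovered the hereditary case from the entropy of graph limits. Hypergraph regularity was used by Dotson and Nagle \cite{DN} to treat uniform hypergraphs, and by Ishigami \cite{Ishigami} to treat colored hypergraphs.

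The main theorem of Terry's paper \cite[Theorem 3]{Terry} covers every finite relational language of maximum arity at least two. Its proof applies the hypergraph containers theorem \cite{BMS,ST} to a hypergraph built from quantifier-free types. The size of each container is then bounded by a supersaturation theorem, which is derived from the removal lemma of Aroskar and Cummings \cite{AC}.

The simplest earlier route that we know of is that of Falgas-Ravry, O'Connell, Str\"omberg and Uzzell \cite{FOSU} (see also \cite{FOU}), who independently obtained the corresponding results for multicolored graphs and hypergraphs. They combine the containers theorem for linear hypergraphs \cite{STsimple} with random sparsification, a supersaturation lemma, and an approximation of the property by one with finitely many forbidden configurations. There are now short proofs of containers theorems \cite{CS,NP}. With any of them, one still has to construct the containers, check the hypotheses on the auxiliary hypergraph, and prove supersaturation.

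\subsection{Summary of Results}

Let $\calL$ be a finite relational language of maximum arity $r\geq 2$. Following \cite{Terry}, we call a nonempty class $\calH$ of finite $\calL$-structures a \emph{hereditary $\calL$-property} if it contains all substructures and all isomorphic copies of its members. We write $\calH_n$ for the set of members with domain $[n]$. The number $\ex(n,\calH)$ is the size of the largest family in $\calH_n$ obtained from lists as above, and the \emph{asymptotic density} is $\pi(\calH)=\lim_{n\to\infty}\ex(n,\calH)^{1/\binom nr}$. Precise definitions are in Sections \ref{templates} and \ref{main}. We give a new proof of Theorems 2 and 3 of \cite{Terry}, which we state together.

\begin{theoremone}[Enumeration]
For every hereditary $\calL$-property $\calH$, the limit $\pi(\calH)$ exists, and
\[
|\calH_n|=\begin{cases}\pi(\calH)^{\binom nr+o(n^r)}&\text{if }\pi(\calH)>1,\\ 2^{o(n^r)}&\text{if }\pi(\calH)\leq 1.\end{cases}
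\]
\end{theoremone}

The idea is as follows. Fix $k$, take a uniformly random member of $\calH_n$, and reveal the structure on every $r$-set that meets a small set $T$ of points. This costs $o(n^r)$ entropy. If the size of $T$ is well chosen, the structures on the $r$-subsets of any $k$ other points become nearly independent. The support of a family of independent random variables is a product set, and a product set inside $\calH_k$ has at most $\ex(k,\calH)$ elements. This bounds the remaining entropy per $r$-set.

The closest earlier argument is the estimate for the volume of the metric polytope by Kozma, Meyerovitch, Peled and Samotij \cite[Section 1.1]{KMPS}, and the scheme just described is theirs. They condition on all distances at a few points, use the pigeonhole principle to make the three sides of a triangle nearly independent, and compare the entropy of these sides with the largest box in a convex polytope. Kozma and Samotij \cite{KS} use the same conditioning for lower tails of triangle counts. Related ideas appear in Tao's entropy proof of the regularity lemma \cite{Tao} and in the pinning lemma of Montanari \cite{Montanari} and Raghavendra and Tan \cite{RT}.

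Our Lemma \ref{conditioning} is this conditioning step, written for general $r$ and $k$. We add two ingredients. The first is Lemma \ref{local}, a short compactness argument that makes the comparison with boxes for an arbitrary $\calH_k$. The second is the observation that the resulting bounds, taken over all $k$, match the obvious lower bound.

\subsection{Conclusion}

The container proofs construct lists on all $n$ points which are only approximately compatible with $\calH$, and then have to control the effect of the violations. We only use lists on a fixed number of points, and these are exactly compatible with $\calH$. So there are no containers to construct and no violations to count or remove. For the same reason, neither relations of arity below $r$ nor infinite families of forbidden structures need separate treatment. Our subject is the enumeration theorem only. We do not reprove the containers theorems or the approximate structure theorems of \cite{Terry}.

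%************************************************************************
\section{Preliminaries}
%************************************************************************

\subsection{Notation and Setup}

Throughout, $\calL$ and $r$ are as above and $\calH$ is a hereditary $\calL$-property. Logarithms are natural. We call $\calH$ \emph{trivial} if $\calH_n=\emptyset$ for all large $n$. If $\calH$ is non-trivial, then $\calH_n\neq\emptyset$ for every $n\geq 1$, by heredity.

Given a structure $G$ and a subset $A$ of its domain, $G[A]$ denotes the substructure induced on $A$. For an $r$-set $A$, let $Q_A$ be the set of all $\calL$-structures with domain $A$. Its size $q$ is finite and depends only on $\calL$.

Let $n\geq r$. Every tuple from $[n]$ of length at most $r$ lies inside some $r$-set, so a structure $G$ with domain $[n]$ is determined by the family $(G[A])_{A\in\binom{[n]}r}$. We identify $G$ with this family, so that
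\[
\calH_n\subseteq\prod_{A\in\binom{[n]}r}Q_A .
\]
A \emph{box} is a product $\prod_A B_A$ of nonempty sets $B_A\subseteq Q_A$. Some elements of $\prod_A Q_A$ do not come from any structure, because their coordinates disagree on an overlap. These simply lie outside $\calH_n$.

\subsection{Facts about entropy}

All random variables take finitely many values. The \emph{entropy} of $X$ is
\[
\Ent(X)=-\sum_x\Pr(X=x)\log\Pr(X=x),
\]
where $0\log0=0$. It is a continuous function of the distribution of $X$. The \emph{conditional entropy} $\Ent(X\mid Z)$ is the average, over the values $z$ of $Z$, of the entropy of $X$ conditioned on $Z=z$. We use the following textbook facts \cite[Chapter 2]{CT}.
\begin{enumerate}[(E1)]
\item If $X$ takes values in a set of size $N$, then $0\leq\Ent(X)\leq\log N$. If $X$ is uniform on that set, then $\Ent(X)=\log N$.
\item If $Z'$ determines $Z$, then $\Ent(X\mid Z')\leq\Ent(X\mid Z)$.
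\item $\Ent(X_1,\dots,X_s\mid Z)=\sum_i\Ent(X_i\mid Z,X_1,\dots,X_{i-1})\leq\sum_i\Ent(X_i\mid Z)$.
\item If $\Ent(X_1,\dots,X_s)=\sum_i\Ent(X_i)$, then $X_1,\dots,X_s$ are independent.
\end{enumerate}

%************************************************************************
\section{$\calL_{\calH}$-templates and boxes}\label{templates}
%************************************************************************

In \cite{Terry}, lists are encoded as structures in an auxiliary language. We recall this encoding in order to check that it describes exactly the boxes contained in $\calH_n$.

Let $S_r(\calH)$ be the set of complete quantifier-free types of $r$-tuples of distinct points in members of $\calH$. The language $\calL_{\calH}$ has an $r$-ary relation symbol $R_p$ for each $p\in S_r(\calH)$. If $\abar$ enumerates an $r$-set $A$, let $p[\abar]$ be the unique element of $Q_A$ in which $\abar$ realizes $p$. (In \cite{Terry} this structure is represented by its diagram.)

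\begin{definition}
Let $n\geq r$. An $\calL_{\calH}$-structure $M$ with domain $[n]$ is an \emph{$\calL_{\calH}$-template} if it satisfies the following two conditions.
\begin{enumerate}
\item $R_p(\abar)$ fails whenever $\abar$ has a repeated entry. Otherwise, its truth value depends only on the structure $p[\abar]$.
\item For each $A\in\binom{[n]}r$, the set $Ch_M(A)=\{p[\abar]:\abar\text{ enumerates }A,\ M\models R_p(\abar)\}$ is nonempty.
\end{enumerate}
Let $sub(M)$ be the number of $\calL$-structures $G$ on $[n]$ with $G[A]\in Ch_M(A)$ for all $A$. The template $M$ is \emph{$\calH$-random} if for every choice of elements $\chi(A)\in Ch_M(A)$ there is $G\in\calH_n$ with $G[A]=\chi(A)$ for all $A$.
\end{definition}

\begin{observation}\label{boxes}
The numbers $sub(M)$, for $\calH$-random templates $M$ on $[n]$, are exactly the sizes of the boxes contained in $\calH_n$.
\end{observation}
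\begin{proof}
By definition, a template $M$ is $\calH$-random if and only if the box $\prod_A Ch_M(A)$ is contained in $\calH_n$, and in that case $sub(M)$ is the size of this box. Now let $\prod_A B_A\subseteq\calH_n$ be any box. Each element of $B_A$ is a substructure of a member of $\calH$, so it has the form $p[\abar]$ with $p\in S_r(\calH)$. Declare $M\models R_p(\abar)$ if and only if $\abar$ enumerates an $r$-set $A$ and $p[\abar]\in B_A$. Then $M$ is a template with $Ch_M(A)=B_A$ for all $A$.
\end{proof}

\begin{example}
Let $\calH$ be the class of triangle-free graphs, and split $[n]$ into two parts as evenly as possible. If the pair $A$ meets both parts, let $B_A$ consist of the edge and the non-edge. Otherwise, let $B_A$ consist of the non-edge alone. This gives a box of size $2^{\lfloor n^2/4\rfloor}$ contained in $\calH_n$.
\end{example}

%************************************************************************
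\section{Main Results}\label{main}
%************************************************************************

\begin{definition}[Terry \cite{Terry}]
For $n\geq r$, let $\ex(n,\calH)$ be the maximum of $sub(M)$ over all $\calH$-random templates $M$ on $[n]$, or $0$ if there are none. Let $\pi(\calH)=\lim_{n\to\infty}\ex(n,\calH)^{1/\binom nr}$, provided the limit exists.
\end{definition}

By Observation \ref{boxes}, $\ex(n,\calH)$ is the largest size of a box contained in $\calH_n$. This is the only description of it that we use.

\begin{theorem}[Enumeration]\label{enumeration}
For every hereditary $\calL$-property $\calH$, the limit $\pi(\calH)$ exists, and
\[
|\calH_n|=\begin{cases}\pi(\calH)^{\binom nr+o(n^r)}&\text{if }\pi(\calH)>1,\\ 2^{o(n^r)}&\text{if }\pi(\calH)\leq 1.\end{cases}
\]
\end{theorem}

When $\calH$ is trivial, $|\calH_n|$ is eventually $0$, and the second formula is read as an upper bound, as in \cite{Terry}. We deduce Theorem \ref{enumeration} from the following comparison with a single fixed size $k$.

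\begin{theorem}\label{fixedk}
If $\calH$ is non-trivial, then for every $k\geq r$,
\[
\limsup_{n\to\infty}\frac{\log|\calH_n|}{\binom nr}\leq\frac{\log\ex(k,\calH)}{\binom kr}.
\]
\end{theorem}

%************************************************************************
\section{Proofs of Main Theorems}\label{proofs}
%************************************************************************

For non-trivial $\calH$ and $n\geq r$, set
\[
a_n=\frac{\log|\calH_n|}{\binom nr}\qquad\text{and}\qquad b_n=\frac{\log\ex(n,\calH)}{\binom nr}.
\]
A single member of $\calH_n$ forms a box, so $1\leq\ex(n,\calH)\leq|\calH_n|$. Hence $0\leq b_n\leq a_n$.

\begin{proof}[\bf Proof of Theorem \ref{enumeration} from Theorem \ref{fixedk}]
If $\calH$ is trivial, then $\ex(n,\calH)=|\calH_n|=0$ for large $n$, so $\pi(\calH)=0$ and we are done. Otherwise, let $b=\inf_{k\geq r}b_k\geq0$. We have $b\leq b_n\leq a_n$ for all $n\geq r$, and Theorem \ref{fixedk} gives $\limsup a_n\leq b$. So $a_n$ and $b_n$ both converge to $b$. Thus $\pi(\calH)=e^b$ exists, and $\log|\calH_n|=b\binom nr+o(n^r)$. This is the first formula when $b>0$ and the second when $b=0$.
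\end{proof}

It remains to prove Theorem \ref{fixedk}. Fix a non-trivial $\calH$ and $k\geq r$, and set $K=[k]$ and $s=\binom kr$. The first lemma bounds the entropy of the coordinates of a random member of $\calH_k$, in terms of how far they are from being independent.

\begin{lemma}\label{local}
For every $\epsilon>0$ there is $C=C(\calH,k,\epsilon)>0$ with the following property. Let $Y$ be a random element of $\calH_k$, with any distribution, and let $Z$ be a random variable on the same probability space. Set
\[
S=\sum_{A\in\binom Kr}\Ent(Y[A]\mid Z)\qquad\text{and}\qquad D=S-\Ent(Y\mid Z).
\]
Then $S\leq s(b_k+\epsilon)+CD$.
\end{lemma}

\begin{proof}
It suffices to treat constant $Z$. The general case follows by applying this case to $Y$ conditioned on each value of $Z$, and averaging.

For constant $Z$, both $S$ and $D$ are continuous functions on the simplex of probability distributions on the finite set $\calH_k$, and $D\geq0$ by (E3). Suppose $D=0$. Then the coordinates $Y[A]$ are independent by (E4), so the support of $Y$ is a box contained in $\calH_k$. By (E1), this gives $S=\Ent(Y)\leq\log\ex(k,\calH)=sb_k$.

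Hence $D>0$ on the compact set of distributions with $S\geq s(b_k+\epsilon)$. So there is $C>0$ such that $S/D\leq C$ on this set. Every distribution now satisfies $S<s(b_k+\epsilon)$ or $S\leq CD$, and either inequality implies the claim.
\end{proof}

Now let $n\geq k+r$, and let $G$ be a uniformly random element of $\calH_n$. For $T\subseteq[n]$, set
\[
Z_T=\Big(G[A]:A\in\tbinom{[n]}r,\ A\cap T\neq\emptyset\Big).
\]
For $0\leq t\leq n-r$, define
\[
h_t=\Ent(G[A]\mid Z_T),\qquad\text{where }|T|=t,\ |A|=r\text{ and }A\cap T=\emptyset.
\]
Since $\calH$ is closed under isomorphism, the distribution of $G$ is invariant under permutations of $[n]$. Thus $h_t$ does not depend on the choice of $A$ and $T$. By (E1) and (E2),
\begin{equation}\label{monotone}
\log q\geq h_0\geq h_1\geq\dots\geq h_{n-r}\geq0.
\end{equation}

\begin{lemma}\label{conditioning}
Suppose $T\subseteq[n]\setminus K$ has size $t$, where $t+k\leq n-r$. Then
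\begin{enumerate}[(a)]
\item $a_n\leq h_t+\frac{tr}{n}\log q$, and
\item $\Ent(G[K]\mid Z_T)\geq s\,h_{t+k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At most $t\binom{n-1}{r-1}=\frac{tr}n\binom nr$ of the $r$-subsets of $[n]$ meet $T$. By (E1) and (E3),
\[
\log|\calH_n|=\Ent(G)\leq\Ent(Z_T)+\sum_{A\in\binom{[n]\setminus T}{r}}\Ent(G[A]\mid Z_T)\leq\frac{tr}n\binom nr\log q+\binom nr h_t.
\]

(b) List the $r$-subsets of $K$ as $A_1,\dots,A_s$, and set $T_i=T\cup(K\setminus A_i)$. This set is disjoint from $A_i$ and has size $t+k-r$. Every $A_j$ with $j\neq i$ meets $K\setminus A_i$. So $Z_{T_i}$ determines $Z_T$ and every $G[A_j]$ with $j\neq i$. By (E3), (E2) and \eqref{monotone},
\begin{align*}
\Ent(G[K]\mid Z_T)&=\sum_{i=1}^s\Ent\big(G[A_i]\mid Z_T,G[A_1],\dots,G[A_{i-1}]\big)\\
&\geq\sum_{i=1}^s\Ent(G[A_i]\mid Z_{T_i})=s\,h_{t+k-r}\geq s\,h_{t+k}.\qedhere
\end{align*}
\end{proof}

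\begin{proof}[\bf Proof of Theorem \ref{fixedk}]
Fix $\epsilon>0$ and take $C$ from Lemma \ref{local}. Let $m=\lfloor\sqrt n\rfloor$, with $n$ large enough that $mk\leq n-r$. By \eqref{monotone}, the $m$ differences $h_t-h_{t+k}$ with $t\in\{0,k,\dots,(m-1)k\}$ have sum at most $\log q$. Choose one of these values of $t$ with
\[
h_t-h_{t+k}\leq\frac{\log q}m,
\]
and choose $T\subseteq[n]\setminus K$ of size $t$.

Since $\calH$ is hereditary, $G[K]\in\calH_k$, so Lemma \ref{local} applies to $Y=G[K]$ and $Z=Z_T$. Here $S=sh_t$, and Lemma \ref{conditioning}(b) gives $D\leq s(h_t-h_{t+k})\leq s(\log q)/m$. Dividing the conclusion of Lemma \ref{local} by $s$, we obtain $h_t\leq b_k+\epsilon+C(\log q)/m$. Since $t\leq mk$, Lemma \ref{conditioning}(a) now yields
\begin{equation}\label{final}
a_n\leq b_k+\epsilon+\Big(\frac Cm+\frac{mkr}n\Big)\log q.
\end{equation}
The constant $C$ does not depend on $n$, so $\limsup a_n\leq b_k+\epsilon$. As $\epsilon>0$ was arbitrary, the theorem follows.
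\end{proof}

%************************************************************************
\section{Concluding Remarks}
%************************************************************************

The proof of Theorem \ref{enumeration} is now complete. Its one use of compactness, in Lemma \ref{local}, can be replaced by a short calculation. For fixed $k$, this gives a polynomial error term which is uniform in $\calH$.

\begin{proposition}
Let $k\geq r$ and $s=\binom kr$. There are $c$ and $n_0$, depending only on $k$ and $\calL$, such that every non-trivial hereditary $\calL$-property satisfies $a_n\leq b_k+cn^{-1/(4s+2)}$ for all $n\geq n_0$.
\end{proposition}

\begin{proof}
Let $0<\eta\leq1/q$. We claim that Lemma \ref{local} holds with $\epsilon=2q\sqrt\eta$ and $C=s\eta^{-s}\log q$. As before, we may assume $Z$ is constant. Let $\mu$ be the distribution of $Y$, let $\mu_A$ be that of $Y[A]$, and let $\nu$ be the product of the $\mu_A$. Each set $B_A=\{x\in Q_A:\mu_A(x)\geq\eta\}$ is nonempty.

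Suppose first that $\prod_A B_A\subseteq\calH_k$. By the Jensen and Cauchy--Schwarz inequalities,
\[
\Ent(Y[A])\leq2\log\sum_{x\in Q_A}\sqrt{\mu_A(x)}\leq2\log\big(\sqrt{|B_A|}+q\sqrt\eta\big)\leq\log|B_A|+\epsilon.
\]
Summing over $A$ gives $S\leq s(b_k+\epsilon)$.

Otherwise, some point outside $\calH_k$ has $\nu$-measure at least $\eta^s$. Using $\log u\geq1-1/u$, we get
\[
D=\sum_{y:\,\mu(y)>0}\mu(y)\log\frac{\mu(y)}{\nu(y)}\geq1-\nu(\calH_k)\geq\eta^s,
\]
so $S\leq s\log q\leq CD$. This proves the claim. The proposition follows from \eqref{final} on taking $\eta=n^{-1/(2s+1)}$.
\end{proof}

\end{document}
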